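# Optimal protection of qutrit and qudit entanglement from amplitude damping

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak measurement and reversal can restore qutrit entanglement after amplitude damping, but the success probability vanishes as the restoration becomes perfect [Xiao and Li, arXiv:1311.4692]. We ask how much perfect entanglement can be kept per damped system. For qubits, Pirandola [arXiv:2611.29650] recently answered this question for PPT operations, while the answer for local operations and classical communication (LOCC) remains open. We determine the PPT-assisted capacity of every multilevel amplitude damping channel, in any dimension and for any decay probabilities. We also find the exact LOCC quantum and secret-key capacities of a family that includes cascade qutrits and V-type systems with three or more upper levels. There, one filter and one projective measurement are optimal among all adaptive protocols. Finally, for the two-qutrit states of Xiao and Li with decay probability $D\ge1/2$, the best yield over all weak measurements and all collective recoveries is exactly $(1-D)^2$ ebits per damped pair.

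## I. Introduction

Energy relaxation is a basic obstacle to storing and distributing entanglement. For qubits it can be countered by a reversing measurement after the noise [1], and more effectively when a weak measurement precedes the noise [2]. Xiao and Li [3] carried both ideas over to V-type qutrits, and later work treated correlated damping [4]. In the scheme of Ref. [3] the state is recovered perfectly only in a limit where the success probability is zero. This leaves open how much entanglement can actually be saved.

The natural figure of merit is the number of nearly perfect ebits obtained per use of the noise. With free classical communication this is the two-way assisted capacity. It is known for erasure and dephasing [5,6], but not for qubit amplitude damping, for which good protocols are given in Ref. [7].

The closest earlier result is due to Pirandola [8]. He bounded the two-way capacities of the damped qubit by the Shannon capacity of the classical Z-channel. He also showed that this value is reached with separable operations, or with operations that preserve positivity under partial transposition (PPT). Singh and Wilde [9] reduced the two-way capacities of any channel to state distillation rates, which are themselves unknown in general. For multilevel damping, the unassisted and entanglement-assisted capacities have been studied [10,11]. To our knowledge, no two-way capacity has been determined outside degenerate cases.

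We obtain three exact results.

1. The LOCC quantum and secret-key capacities of a family of multilevel damping channels (Theorem 1).
2. The PPT-assisted capacity of all multilevel damping channels (Theorem 2). The formula resembles the Lovász number [12]. It can be strictly smaller than the Shannon capacity of the decay matrix, so the qubit answer does not carry over.
3. The optimal yield in the two-qutrit setting of Ref. [3] for $D\ge 1/2$ (Theorem 3).

Section II defines the noise and the rates, and proves the converse used throughout. Section III contains the protection schemes and their optimality proofs. Section IV comments on implementation, and Section V concludes.

## II. Basic theory

### A. amplitude damping for qudits

Consider levels $0,\dots,d-1$ and a stochastic matrix $P$. Here $P_{ij}$ is the probability that level $i$ ends in level $j$, and $\eta_i=P_{ii}$. The channel $\mathcal N_P$ has Kraus operators

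$$
A_0=\sum_i\sqrt{\eta_i}\,|i\rangle\langle i|,\qquad A_{ij}=\sqrt{P_{ij}}\,|j\rangle\langle i|\quad(i\ne j).
$$

Multilevel amplitude damping is the case $P_{ij}=0$ for $j>i$ [10]. In the V-configuration, the $k=d-1$ upper levels decay only to $|0\rangle$.

For a nonnegative matrix $J$, define

$$
\rho_J=|v_J\rangle\langle v_J|+\sum_{i\ne j}J_{ij}|ij\rangle\langle ij|,\qquad |v_J\rangle=\sum_i\sqrt{J_{ii}}\,|ii\rangle . \tag{1}
$$

The Choi operator of $\mathcal N_P$ is $\rho_P$. If Alice sends Bob half of $\sum_i\sqrt{p_i}|ii\rangle$, they share $\rho_t$ with $t_{ij}=p_iP_{ij}$. We write $t=pP$ for this joint distribution.

If $J_{ij}=a_i^2b_j^2$ with $a_i,b_j\ge0$, then $\rho_J$ is separable. It is the average of $|a\rangle\langle a|\otimes|b\rangle\langle b|$ under $U\otimes\bar U$, with $U$ a random diagonal unitary. We call this average the twirl of $a\otimes b$.

### B. protection rates

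A protocol uses the channel $n$ times, with free operations before, between and after the uses. We consider three capacities, each defined with vanishing error:

- $Q_2$ is the best rate of ebits when LOCC is free.
- $K_2$ is the best rate of secret key when public communication is free.
- $Q_{\rm PPT}$ is the best rate of ebits when all completely PPT-preserving channels are free.

Thus $Q_2\le K_2$ and $Q_2\le Q_{\rm PPT}$. For a state, $E_D\le K_D$ denote its LOCC distillable entanglement and key. Logarithms are binary, and $\Gamma$ denotes partial transposition.

We use two standard facts.

**(F1)** A PPT state has overlap at most $1/M$ with a maximally entangled state of Schmidt rank $M$ [13]. Key agreement is equivalent to generating private states by LOCC. For a private state with $M$ key values, there is a projector that it passes with certainty and that every separable state passes with probability at most $1/M$ [14,15]. In either task, we write $\Lambda$ for the test projector and $F$ for the probability of passing it.

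**(F2)** If $0\le W\le\mathbb 1$ and $\|W^\Gamma\|\le1/M$, then a completely PPT-preserving channel turns $\rho$ into a rank-$M$ maximally entangled state with fidelity $\operatorname{Tr}W\rho$ [13].

### C. a converse for adaptive protocols

Call $J$ *PPT-dominated* if $\rho_J\le\sigma$ for some PPT operator $\sigma$ with $\operatorname{Tr}_B\sigma=\mathbb 1$. Call it *separably dominated* if $\sigma$ can be chosen separable.

Domination of the channel itself underlies the max-relative entropy bounds [16,17]. We instead dominate a channel with different amplitudes and pay for the change. The output is treated as a polynomial in these amplitudes, in the spirit of the polynomial method for query algorithms [18].

Let $\mathcal T$ be the set of joint distributions $s$ that vanish wherever $P$ does, and put $s_i=\sum_js_{ij}$.

**Lemma.** *Let $c$ be an upper semicontinuous real function on $\mathcal T$. Suppose that for every $s\in\mathcal T$ there is a PPT-dominated $J$ with*

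$$
\sum_{ij}s_{ij}\log\frac{s_{ij}}{s_iJ_{ij}}\le c(s). \tag{2}
$$

*Then $Q_{\rm PPT}(\mathcal N_P)\le\max_pc(pP)$, and at any larger rate $F$ decays exponentially in $n$. If the matrices $J$ are separably dominated, the same holds for $K_2$.*

*Proof.* For a complex matrix $z$, define

$$
V_z|i\rangle=z_{ii}|i\rangle_B|*\rangle_E+\sum_{j\ne i}z_{ij}|j\rangle_B|ij\rangle_E ,
$$

where the environment states are orthonormal. The choice $z_{ij}=\sqrt{P_{ij}}$ dilates $\mathcal N_P$.

Fix a protocol, purify its initial state, and dilate its free operations to isometries. With $V_z$ in each of the $n$ slots, the final vector is a homogeneous polynomial

$$
\psi(z)=\sum_s z^{ns}\varphi_s,\qquad z^{ns}=\prod_{ij}z_{ij}^{ns_{ij}} .
$$

The sum runs over at most $(n+1)^{d^2}$ empirical distributions $s$. Fix the moduli $|z_{ij}|^2=J_{ij}$. Then $J^{ns/2}\varphi_s$ is a Fourier coefficient of $\psi$ in the phases of $z$, so it obeys any norm bound that holds for all phases. We apply this twice.

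First, take $J_{ij}=s_{ij}/s_i$, with arbitrary stochastic rows where $s_i=0$. Then $V_z$ is an isometry and $\|\psi(z)\|=1$. Hence

$$
P^{ns}\|\varphi_s\|^2\le2^{-n\Delta(s)},\qquad \Delta(s)=\sum_{ij}s_{ij}\log\frac{s_{ij}}{s_iP_{ij}} .
$$

Second, take the dominated $J$ of Eq. (2). The map $\operatorname{Tr}_E V_z(\cdot)V_z^\dagger$ has Choi operator $\rho_J$, up to a diagonal unitary on the input. It therefore lies below a PPT channel in the completely positive order.

The protocol run with this PPT channel produces a PPT state. In the separable case the channel is entanglement breaking, and an LOCC protocol produces a separable state. By (F1), $\|\Lambda\psi(z)\|^2\le1/M$ for all phases. With $r=(\log M)/n$, Eq. (2) gives

$$
P^{ns}\|\Lambda\varphi_s\|^2\le2^{-n[\Delta(s)+r-c(s)]}.
$$

Only $s\in\mathcal T$ contribute at $z=\sqrt P$. The triangle inequality now yields

$$
F\le(n+1)^{2d^2}\,2^{-n\min_{s\in\mathcal T}\{\Delta(s)+[r-c(s)]_+\}} .
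$$

The minimum is attained, by compactness and lower semicontinuity. Since $\Delta(s)=0$ only when $s=pP$ for some $p$, the minimum is positive whenever $r>\max_pc(pP)$. ∎

We record two consequences. For the first, take $J_{ij}=q_j$, where $q$ is the capacity-achieving output distribution of the classical channel $P$. This $J$ is separably dominated, and $\sum_jP_{ij}\log(P_{ij}/q_j)$ is at most the Shannon capacity $C_{\rm Sh}(P)$ for every $i$. Therefore

$$
K_2,\;Q_{\rm PPT}\le C_{\rm Sh}(P). \tag{3}
$$

For qubits this is the bound of Ref. [8].

For the second, let $t$ be any joint distribution and consider $n$ copies of $\rho_t$. Repeat the proof with each channel use replaced by the preparation of $\sum_i|i\rangle\otimes V_z|i\rangle$. Take $J=s$ in the first estimate, and the product of the marginals of $t$ in the second. Now $\Delta(s)=\sum s_{ij}\log(s_{ij}/t_{ij})$, which vanishes only at $s=t$. This gives

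$$
K_D(\rho_t)\le I(t), \tag{4}
$$

where $I(t)$ is the classical mutual information of $t$.

## III. Optimal protection of entanglement

### A. scheme one: filter and projective measurement

Let $\Omega$ be a set of at least two levels, each with $\eta_i>0$, such that no level of $\Omega$ decays into another level of $\Omega$. Define $R>0$ and $q_i$ by

$$
\sum_{i\in\Omega}2^{-R/\eta_i}=1,\qquad q_i=2^{-R/\eta_i}. \tag{5}
$$

The second definition applies to all levels, with $q_i=0$ if $\eta_i=0$.

Alice prepares $\sum_{i\in\Omega}\sqrt{p_i}|ii\rangle$ with $p_i\propto q_i/\eta_i$, for example by a local filter, and sends one half. Bob tests whether his system is still in the span of $\Omega$.

Every decay is detected. The test succeeds with probability $(\sum_{\Omega}q_i/\eta_i)^{-1}$ and leaves the pure state $\sum_\Omega\sqrt{q_i}|ii\rangle$. The entanglement entropy of this state is $R\sum_\Omega q_i/\eta_i$. Entanglement concentration [19] therefore gives the rate $R$.

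**Theorem 1.** *Suppose that*

$$
y_l:=\sum_{i\in\Omega}q_iP_{il}\ \ge\ q_l\qquad\text{for every }l\notin\Omega . \tag{6}
$$

*Then $Q_2=K_2=Q_{\rm PPT}=R$, and at larger rates the fidelity decays exponentially.*

*Proof.* Only the converse remains. For $i\in\Omega$ and $l\notin\Omega$, let $c_{il}=\sqrt{\eta_lq_iP_{il}/y_l}$. If $y_l=0$, then Eq. (6) forces $\eta_l=0$, and we put $c_{il}=0$. In both cases $\sum_ic_{il}^2=\eta_l$.

For $i\in\Omega$, let $\sigma_i$ be the twirl of

$$
\Big(|i\rangle+\sum_{l\notin\Omega}c_{il}|l\rangle\Big)\otimes\sum_j\sqrt{P_{ij}}\,|j\rangle .
$$

The operator

$$
\sigma=\sum_{i\in\Omega}\sigma_i+\sum_{l\notin\Omega}\sum_{j\ne l}P_{lj}|lj\rangle\langle lj|
$$

is separable and satisfies $\operatorname{Tr}_B\sigma=\mathbb 1$. Its weight on each $|ij\rangle$ with $i\ne j$ is at least $P_{ij}$. Its block on the span of the vectors $|ii\rangle$ is $\sum_{i\in\Omega}|u_i\rangle\langle u_i|$, where

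$$
|u_i\rangle=\sqrt{\eta_i}\,|ii\rangle+\sum_{l\notin\Omega}c_{il}\sqrt{P_{il}}\,|ll\rangle .
$$

Since $\sum_\Omega q_i=1$, the Cauchy–Schwarz inequality shows that this block is at least $|v\rangle\langle v|$, with

$$
|v\rangle=\sum_{i\in\Omega}\sqrt{q_i}\,|u_i\rangle=\sum_{i\in\Omega}\sqrt{\eta_iq_i}\,|ii\rangle+\sum_{l\notin\Omega}\sqrt{\eta_ly_l}\,|ll\rangle .
$$

Thus $J$ is separably dominated, where $J_{ij}=P_{ij}$ for $i\ne j$, $J_{ii}=\eta_iq_i$ on $\Omega$, and $J_{ll}=\eta_ly_l$ elsewhere. By Eq. (6), $J_{ii}\ge\eta_i2^{-R/\eta_i}$ for every level with $\eta_i>0$. The Lemma therefore applies with

$$
c(s)=\Delta(s)+R\sum_{i:\,\eta_i>0}s_{ii}/\eta_i ,
$$

and $c(pP)\le R$ for every $p$. ∎

*V-configuration.* Take $\Omega=\{1,\dots,k\}$. Condition (6) becomes

$$
\sum_{i=1}^k(1-\eta_i)2^{-R/\eta_i}\ge2^{-R}.
$$

For equal survival probabilities $\eta$ this gives

$$
Q_2=K_2=\eta\log k\qquad\text{whenever }k^\eta(1-\eta)\ge1 . \tag{7}
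$$

For every $k\ge3$ the condition holds on a nontrivial interval starting at $\eta=0$. For $k=4$ the interval is $\eta\le1/2$. In this regime, no protocol gains anything from the noise-free ground state.

*Cascade qutrit.* Let the decays be $2\to1$ and $1\to0$, with $P_{20}=0$, and take $\Omega=\{0,2\}$. The capacities equal the root of $2^{-R}+2^{-R/\eta_2}=1$ whenever

$$
(1-\eta_2)2^{-R/\eta_2}\ge2^{-R/\eta_1}.
$$

For any $0<\eta_2<1$ this holds for all sufficiently small $\eta_1$. For example, $\eta_2=1/2$ and $\eta_1\le0.29$ give

$$
Q_2=K_2=Q_{\rm PPT}=\log\frac{1+\sqrt5}{2}\approx0.694 .
$$

Here $C_{\rm Sh}\ge1$, because the inputs $0$ and $2$ have disjoint outputs. So Eq. (3), which is the exact PPT answer for qubits, is not tight for qutrits.

### B. scheme two: collective PPT recovery

We now allow arbitrary decay probabilities. For a joint distribution $t$ with $t_{ij}=0$ for $j>i$, put $T=\sum_it_{ii}$ and define

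$$
E(t)=\max\Big\{\sum_it_{ii}\log\frac{T\langle e,g_i\rangle^2}{t_{ii}}+\sum_{i>j}t_{ij}\log\big(1-\langle g_i,g_j\rangle^2\big)\Big\}. \tag{8}
$$

The maximum is over unit vectors $e,g_0,\dots,g_{d-1}\in\mathbb R^{d+1}$, and terms with zero coefficient are omitted.

Each level is rewarded for lying close to $e$, and levels joined by a decay are penalized for not being orthogonal. This is a soft version of Lovász's orthonormal representation with a handle [12].

**Theorem 2.** *For every multilevel amplitude damping channel,*

$$
Q_{\rm PPT}(\mathcal N_P)=\max_pE(pP). \tag{9}
$$

*At larger rates the fidelity decays exponentially.*

*Proof.* The objective in Eq. (8) is jointly upper semicontinuous in $t$ and the vectors. Hence the maximum is attained and $E$ is upper semicontinuous. It is finite, as one sees by taking the $g_i$ orthonormal and $e\propto\sum_i g_i$.

If $T=0$, then $E(t)=0$, and $J_{ij}=t_{ij}/t_i$ gives a diagonal, hence separable, operator $\rho_J$. Both directions are then trivial, so assume $T>0$.

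*Step 1: optimality conditions.* Take optimal vectors, with signs chosen so that $x_i=\langle e,g_i\rangle\ge0$. Let $G_{ij}=\langle g_i,g_j\rangle$. Their Gram matrix

$$
Z=\begin{pmatrix}1&x^{\mathsf T}\\x&G\end{pmatrix}
$$

maximizes the concave function $\sum_i2t_{ii}\ln x_i+\sum_{i>j}t_{ij}\ln(1-G_{ij}^2)$ over positive semidefinite matrices with unit diagonal. It therefore also maximizes the linearization of this function at $Z$.

The linearized problem is a semidefinite program for which the identity is strictly feasible. By duality there is a real symmetric matrix

$$
L=\begin{pmatrix}\lambda&-w^{\mathsf T}\\-w&C\end{pmatrix}\ge0,\qquad LZ=0,
$$

whose off-diagonal entries are fixed by the gradient:

$$
w_i=\frac{t_{ii}}{x_i},\qquad C_{ij}=C_{ji}=\frac{t_{ij}G_{ij}}{1-G_{ij}^2}\quad(i>j).
$$

Here and below, a fraction is read as zero when the entry of $t$ in its numerator vanishes.

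The first row of $LZ=0$ gives $\lambda=T$ and $Gw=Tx$. Using also the remaining diagonal entries of $LZ$ and the positivity of $L$, we have

$$
Gw=Tx,\qquad \sum_jC_{ij}G_{ij}=t_{ii},\qquad C\ge ww^{\mathsf T}/T . \tag{10}
$$

*Step 2: converse.* Define

$$
\sigma_0=\sum_{ij}C_{ij}|ii\rangle\langle jj|+\sum_{i>j}\frac{t_{ij}}{1-G_{ij}^2}\Big(|ij\rangle\langle ij|+G_{ij}^2|ji\rangle\langle ji|\Big).
$$

This operator is positive. Its partial transpose is a direct sum of the numbers $C_{ii}\ge0$ and nonnegative multiples of the matrices

$$
\begin{pmatrix}1&G_{ij}\\G_{ij}&G_{ij}^2\end{pmatrix}\ge0 .
$$

Hence $\sigma_0$ is PPT. The second relation in Eq. (10) gives $\operatorname{Tr}_B\sigma_0=\sum_it_i|i\rangle\langle i|$. The third gives $\sigma_0\ge\rho_{J^0}$, where

$$
J^0_{ii}=\frac{t_{ii}^2}{Tx_i^2},\qquad J^0_{ij}=\frac{t_{ij}}{1-G_{ij}^2}\quad(i>j),
$$

and all other entries of $J^0$ are zero.

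Conjugate $\sigma_0$ by $\operatorname{diag}(t_i^{-1/2})$ on Alice's side, and add $|i0\rangle\langle i0|$ for each $i$ with $t_i=0$. This shows that $J_{ij}=J^0_{ij}/t_i$ is PPT-dominated. Moreover,

$$
\sum_{ij}t_{ij}\log\frac{t_{ij}}{t_iJ_{ij}}=\sum_{ij}t_{ij}\log\frac{t_{ij}}{J^0_{ij}}=E(t).
$$

Since $t$ was arbitrary, the Lemma applies with $c=E$ and proves the upper bound.

*Step 3: a test that $\rho_t$ always passes.* Let $t=pP$, so that Alice and Bob can share $\rho_t^{\otimes n}$. Put

$$
\mu_i=\frac{\sqrt{t_{ii}}}{x_i\sqrt T},\qquad B_{ij}=\mu_iG_{ij}\mu_j .
$$

Clearly $B\ge0$. The relation $Gw=Tx$ says that $B$ fixes the vector $(\sqrt{t_{ii}})_i$.

We claim that $B\le\mathbb 1$. The entrywise product $C\circ G$ has nonnegative off-diagonal entries and row sums $t_{ii}$. Hence $\operatorname{diag}(t_{ii})-C\circ G$ is a weighted graph Laplacian, and is positive semidefinite. By Eq. (10) and the Schur product theorem,

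$$
\operatorname{diag}(t_{ii})\ \ge\ C\circ G\ \ge\ \frac{(ww^{\mathsf T})\circ G}{T}=\operatorname{diag}(\sqrt{t_{ii}})\,B\,\operatorname{diag}(\sqrt{t_{ii}}).
$$

Since $B$ is supported on the levels with $t_{ii}>0$, the claim follows. Consequently

$$
X=\sum_{ij}B_{ij}|ii\rangle\langle jj|+\sum_{i>j,\ t_{ij}>0}|ij\rangle\langle ij|
$$

satisfies $0\le X\le\mathbb 1$ and $X\rho_t=\rho_t$.

*Step 4: the partial transpose of the test.* Consider

$$
Y=\sum_{ij}z_iG_{ij}z'_j|ii\rangle\langle jj|+\sum_{i>j,\ t_{ij}>0}\zeta_{ij}(1-G_{ij}^2)|ij\rangle\langle ij| .
$$

It equals $X$ at $z_i=z'_i=\mu_i$ and $\zeta_{ij}=(1-G_{ij}^2)^{-1}$.

Suppose instead that all the variables have modulus one. Then $Y^\Gamma$ consists of $1\times1$ blocks of modulus one and of $2\times2$ blocks whose entries are bounded in modulus by those of

$$
\begin{pmatrix}1-G_{ij}^2&|G_{ij}|\\|G_{ij}|&0\end{pmatrix}.
$$

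The eigenvalues of this matrix are $1$ and $-G_{ij}^2$. Thus $\|(Y^{\otimes n})^\Gamma\|\le1$. By phase averaging, the coefficient of each monomial in $Y^{\otimes n}$ also has partial transpose of norm at most one.

Let $\Pi_s$ project onto the strings $|i_1j_1,\dots,i_nj_n\rangle$ with empirical distribution $s$. Let $\Pi$ be the sum of $\Pi_s$ over those $s$ that are supported where $t$ is and lie within $\delta$ of $t$ entrywise. Set $W=\Pi X^{\otimes n}\Pi$.

The diagonal of $\rho_t$ is $t$, so $\operatorname{Tr}\Pi\rho_t^{\otimes n}\to1$. Hence $\Pi\rho_t^{\otimes n}\Pi$ approaches $\rho_t^{\otimes n}$ in trace norm, and $\operatorname{Tr}W\rho_t^{\otimes n}\to1$.

Each nonzero block $\Pi_sX^{\otimes n}\Pi_{s'}$ of $W$ is one monomial coefficient of $Y^{\otimes n}$, multiplied by

$$
\prod_i\mu_i^{n(s_{ii}+s'_{ii})}\prod_{i>j}(1-G_{ij}^2)^{-ns_{ij}}=2^{-n[E(t)+O(\delta)]}.
$$

Summing over the blocks gives

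$$
\|W^\Gamma\|\le(n+1)^{2d^2}2^{-n[E(t)-O(\delta)]}.
$$

By (F2), every rate below $E(t)$ is achievable. ∎

For equal decay probabilities in the V-configuration, Eq. (9) has a closed form.

**Corollary.** *For $k$ upper levels with survival probability $0<\eta<1$,*

$$
K_2\le Q_{\rm PPT}=\begin{cases}\eta\log k,&k^\eta(1-\eta)\ge1,\\[2pt] \log\!\big[1+k\eta(1-\eta)^{(1-\eta)/\eta}\big],&\text{otherwise}.\end{cases} \tag{11}
$$

*Proof.* Let $h$ be the binary entropy. By symmetry,

$$
C_{\rm Sh}=\max_{0\le u\le1}\big[h(\eta u)-uh(\eta)+\eta u\log k\big],
$$

where $u$ is the total upper population. Put $\kappa=k\eta(1-\eta)^{(1-\eta)/\eta}$. The bracket is concave in $u$ and stationary at $\eta u=\kappa/(1+\kappa)$, where it equals $\log(1+\kappa)$. This point has $u<1$ exactly when $k^\eta(1-\eta)<1$. Hence $C_{\rm Sh}$ equals the right side of Eq. (11), and Eq. (3) gives the upper bounds.

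For achievability, let $a=1-u$, $b=\eta u$ and $c=(1-\eta)u$, with the upper levels equally populated. Take $g_1=\dots=g_k$. Place $g_0$ and $g_1$ in a plane with $e$, on opposite sides of it, with

$$
x_0^2=\frac{a}{(a+b)(a+c)},\qquad x_1^2=\frac{b}{(a+b)(b+c)} .
$$

The cosine addition formula gives $1-G_{01}^2=c/[(a+c)(b+c)]$. The objective in Eq. (8) becomes

$$
b\log k+c\log c-(a+c)\log(a+c)-(b+c)\log(b+c),
$$

which equals the bracket above. ∎

The case $k=1$ recovers Ref. [8]. For the V-type qutrit with decay probability $D=1-\eta$, we obtain

$$
Q_{\rm PPT}=\log\big[1+2(1-D)D^{D/(1-D)}\big]. \tag{12}
$$

### C. two damped qutrits

We return to the setting of Ref. [3]. Both halves of

$$
|\Psi\rangle=\alpha|00\rangle+\beta|11\rangle+\gamma|22\rangle
$$

undergo independent V-type damping, with decay probability $D$ for each upper level. Writing $\eta=1-D$ and $u=|\beta|^2+|\gamma|^2$, the output is

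$$
\begin{aligned}
\rho={}&|\chi\rangle\langle\chi|+uD^2|00\rangle\langle00|\\
&+\eta D|\beta|^2\big(|10\rangle\langle10|+|01\rangle\langle01|\big)+\eta D|\gamma|^2\big(|20\rangle\langle20|+|02\rangle\langle02|\big),
\end{aligned}
$$

where $|\chi\rangle=\alpha|00\rangle+\eta\beta|11\rangle+\eta\gamma|22\rangle$.

A prior weak measurement, or any other local diagonal filter, only changes $\alpha,\beta,\gamma$. A reversal is one particular LOCC recovery. The best yield per damped pair, over all such filters and all collective recoveries, is therefore $\max_{\alpha,\beta,\gamma}E_D(\rho)$.

**Theorem 3.** *For $D\ge1/2$,*

$$
\max_{\alpha,\beta,\gamma}E_D(\rho)=\max_{\alpha,\beta,\gamma}K_D(\rho)=(1-D)^2 . \tag{13}
$$

*Proof.* For $(|11\rangle+|22\rangle)/\sqrt2$, both parties test whether their qutrit is still excited. They obtain an exact Bell pair with probability $\eta^2$.

For the converse, the cases $\eta=0$ and $u=0$ are trivial, so we exclude them. Let $t$ be the diagonal of $\rho$. One obtains $\rho$ from $\rho_t$ by local phases and a random sign flip of Alice's $|0\rangle$. The flip probability is chosen to multiply the coherences of $|00\rangle$ by $|\alpha|/\sqrt{|\alpha|^2+uD^2}$. Hence Eq. (4) gives

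$$
K_D(\rho)\le I(t)=u\eta^2\,h(|\beta|^2/u)+I_0\le u\eta^2+I_0 .
$$

Here $I_0$ is the mutual information between the two bits that record whether each qutrit is excited. It remains to show that $I_0\le(1-u)\eta^2$. For $u=1$ the bits are independent, so assume $u<1$.

Put $m=1-u\eta$ and $\epsilon=u(1-u)\eta^2$. The four joint probabilities of the bits are $u\eta^2$, $u\eta(1-\eta)$ twice, and $m^2+\epsilon$. Therefore

$$
I_0\ln2=u\eta^2\ln\frac1u+2u\eta(1-\eta)\ln\frac{1-\eta}{m}+(m^2+\epsilon)\ln\Big(1+\frac{\epsilon}{m^2}\Big).
$$

We bound the three terms with, respectively,

- $\ln(1/u)\le(1-u)/\sqrt u$;
- $\ln x\le x-1$;
- $(1+x)\ln(1+x)\le x+x^2/2$ for $x\ge0$.

With $y=\eta u(1-u)/m$, this gives

$$
\frac{I_0\ln2}{(1-u)\eta^2}\le\sqrt u-u+2y+\frac y2\,\frac{u\eta}{m}.
$$

For $\eta\le1/2$ we have $u\eta/m\le1$ and

$$
y\le\frac{u(1-u)}{2-u}=3-(2-u)-\frac2{2-u}\le3-2\sqrt2 .
$$

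Since $\sqrt u-u\le1/4$, the ratio is at most $\tfrac14+\tfrac52(3-2\sqrt2)<0.68<\ln2$. ∎

Any $|\Psi\rangle$ with $\beta\gamma\ne0$ can be filtered to the optimal input before it meets the noise. The resulting ebits can be converted back into copies of $|\Psi\rangle$ by entanglement dilution [19].

The optimal filter removes the ground state. The weak measurement of Ref. [3] does the opposite: it drives $u\to0$, where $I(t)\to0$, so no recovery can keep the yield from vanishing. At $D=0.8$, the value used in that work, the optimum is one exact Bell pair per 25 damped pairs on average.

### D. Discussions

The restriction $k\ge3$ in Eq. (7) is necessary. To see this, we use a protocol related to multi-rail codes [7] and to key exchange from a random deal of cards [20].

Alice prepares a maximally entangled state on the span of the length-$n$ strings that contain exactly one $0$, and sends one half. The recovery has three steps.

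1. Bob measures the number $f\ge1$ of zeros he has received.
2. He announces a random partition of the slots into $f$ groups, of sizes $\lfloor n/f\rfloor$ or $\lceil n/f\rceil$, with one of his zeros in each group. This is a valid measurement: by symmetry, the corresponding projectors sum to a multiple of the identity on the sector with $f$ zeros.
3. Alice measures and announces which group contains her zero. Bob locates the zeros in the other groups. These are exactly the decays, and Alice discards her copies of those slots.

If Alice's group has size $m$, the remaining state is maximally entangled with Schmidt rank $mk^{n-f}$. Her group is uniformly distributed among the $f$ groups. The mean yield is therefore

$$
(n-1)\eta\log k+\mathbb E\,\ell(n/f),
$$

where $\ell$ interpolates $\log$ linearly between consecutive integers. As $n\to\infty$, $n/f$ tends in probability to $x=1/(1-\eta)$. Hence $Q_2>\eta\log k$ whenever $\ell(x)>\eta\log k$.

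For $k=2$ this holds for all $0<\eta<1$. Indeed, $\ell(x)=\eta/(1-\eta)$ for $x\le2$, and $\ell(x)\ge1$ for $x\ge2$.

For $k=4$ it holds for all $1/2<\eta<1$. On $2<x\le3$ we have $\ell(x)-2\eta=(x-2)(\log\frac32-\frac1x)>0$. On $3\le x\le4$ we have $\ell(x)>\frac32\ge2\eta$, and beyond that $\ell(x)\ge2>2\eta$. Thus, for four upper levels and $0<\eta<1$, the equality $Q_2=2\eta$ holds if and only if $\eta\le1/2$.

Some cases remain open. We have not determined the LOCC capacity of the V-type qutrit channel. It lies above $\eta$ and is at most the value in Eq. (12), and the ratio of these bounds tends to $2/(e\ln2)\approx1.06$ as $\eta\to0$. Theorem 3 concerns inputs of the form $|\Psi\rangle$ with $D\ge1/2$. It makes no claim about weaker damping, or about inputs entangled across several pairs.

## IV. Experimental feasibility

*State preparation.* Scheme one and the scheme of Theorem 3 need only diagonal filters, of the kind discussed for cavity QED in Ref. [3] and used with photons in Ref. [2].

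*Noise.* The V-configuration describes an atom whose $k$ excited sublevels decay to one ground state with distinguishable emissions. It also describes at most one photon spread over $k$ lossy modes.

*Recovery.* Each party whose system is damped must test whether it is still in the chosen subspace, without resolving the levels inside it. No reversal strength has to be tuned. When the levels in $\Omega$ have equal survival probabilities, the heralded state is already maximally entangled and no collective processing is needed.

*Scheme two.* The PPT recovery is not given as an LOCC procedure. Its practical role is to set a ceiling on the ebit rate of every weak measurement, feed-forward or coding strategy.

## V. Conclusions

We have replaced perfect recovery at vanishing success probability by exact optimal rates. The PPT-assisted capacity of every multilevel amplitude damping channel is given by Eq. (9). Under condition (6), a filter and a projective measurement reach this value and also attain the secret-key capacity, so the LOCC capacities of those channels are known exactly. For the qutrit pairs of Xiao and Li with $D\ge1/2$, the optimal yield is $(1-D)^2$, and it is reached by removing the ground state before the noise acts. Whether LOCC attains Eq. (9) for all damping channels remains open, even for qubits.
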